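# A short proof of the Cumino–Esteves–Gatto theorem on limits of special Weierstrass points

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** (*The main result*) Take general smooth complex curves $X$ and $Y$ of positive genera $g_X$ and $g_Y$, and points $A\in X$ and $B\in Y$, at least one of them general. Gluing $A$ to $B$ gives a nodal curve $C$ of genus $g=g_X+g_Y$. Cumino, Esteves and Gatto proved the following in [CEG1], Thm. 3.4.

> *Let $j=\pm1$. A point $Q\in X$ is a limit of special Weierstrass points of type $g+j$ exactly when $Q\ne A$ and one of two things happens: $Q$ is a special ramification point of type $g+j$ of $|K_X+(g_Y+1)A|$; or $Q$ is a ramification point of $|K_X+(g_Y+1+j)A|$ and $B$ is a Weierstrass point of $Y$.*

We give a short, self-contained proof; see Theorem 4.4. It also makes "general" explicit: it is enough that $X$ and $Y$ have only simple Weierstrass points, and that $A$ and $B$ are not both Weierstrass points. Away from the node, we determine the limits for arbitrary $(X,A)$ and $(Y,B)$; see Proposition 4.3.

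**1.2.** (*Motivation*) The case $j=-1$ goes back to Diaz [D], who used admissible coverings. The proof in [CEG1] treats both types through limit canonical systems. Its hard case occurs when $B$ is a Weierstrass point, because the limit system on $X$ then depends on the smoothing, and a prescribed system has to be realized. This is done there with a two-parameter family, two blowups, an analysis of direct images, and a transversality result on $Y\times Y$. The proof also relies on a genericity result from [CEG2].

We know of no other published proof of the full statement. One could approach it through the regeneration theorem for limit linear series [EH1], as is done for other Weierstrass points in [EH2] and [P]. For $j=1$ one could use the compactification of strata of differentials [BCGGM]. Both routes pass through a substantial smoothing theorem. We use none of these results.

**1.3.** (*Method*) There are two steps. The first is an inequality from Plücker's formula, which bounds from below the ramification that specializes to a tail of a nodal curve. It excludes the node, and it proves the only genericity statement we need.

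The second step uses a single line bundle on the universal deformation of $(C,Q)$. The locus where its $h^0$ jumps has codimension at most 2. Over smooth curves this is the locus of special Weierstrass points of type $g+j$. Over the boundary, Riemann–Roch identifies it with the locus given by the conditions of the theorem, whose codimension in the whole base is at least 3. So the second locus is the boundary of the first. We never have to determine which limit canonical systems occur on $C$.

**1.4.** (*Layout*) Section 2 fixes terminology and states the textbook facts we use. Section 3 carries out the first step, and Section 4 the second.

**1.5.** (*Credits*) Smoothing by a comparison of dimensions is the method of Eisenbud and Harris [EH1], and is also how [CEG1] uses its two-parameter families. Cukierman [C] twisted by boundary components in his study of Weierstrass points. Osserman [O] describes limit linear series by determinantal conditions, one for each multidegree; our observation is that here one multidegree suffices.

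Controlling a node by Plücker's formula is likewise an old idea; see [EH1], [CEG1], Prop. 3.1, and the proof of Lemma 3.2 in [CEG2]. Our Proposition 3.4 is contained in [CEG2], Prop. 3.1 and Cor. 3.3. We reprove it with a rational curve with elliptic tails, a degeneration we take from Eisenbud and Harris [EH3].

## 2. Preliminaries

**2.1.** (*Ramification points*) Curves are connected, projective and at worst nodal. We work over $\mathbb C$, but this subsection and Lemma 3.1 hold over any algebraically closed field of characteristic zero.

Let $X$ be a smooth curve of genus $h\geq1$, and $V$ an $N$-dimensional space of rational differentials on $X$. At a point $Q$, the nonzero members of $V$ have $N$ distinct orders $a_0<\dots<a_{N-1}$. The Wronskian of a basis of $V$ is a nonzero rational section of $\omega_X^{\otimes N(N+1)/2}$. Its order at $Q$ is $\sum(a_i-i)$, the *weight* of $V$ at $Q$. The weights therefore add up to $N(N+1)(h-1)$, which is Plücker's formula.

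Suppose $V$ has no pole at $Q$, and let $V(-aQ)$ be the subspace of differentials of order at least $a$ there. For $j=\pm1$ put $e_j:=\max(0,-j)$, so that always $\dim V(-(N+j)Q)\ge e_j$. We call $Q$

- a *ramification point* of $V$ if $V(-NQ)\neq0$, that is, if its weight is positive;
- a *simple* ramification point if its weight is 1;
- a *special* ramification point *of type* $N+j$ if $\dim V(-(N+j)Q)>e_j$.

Special points have weight at least 2. For $V=H^0(\omega_X)$ we speak of *Weierstrass points*, and write $w_X(Q)$ for the weight.

For $A\in X$ and $N\ge h$, set
$$V_N(X,A):=H^0\big(X,\omega_X((N-h+1)A)\big).$$
This space has dimension $N$ by Riemann–Roch. In particular, $V_h(X,A)=H^0(\omega_X)$.

**2.2.** (*Smoothings*) A *smoothing* of a curve $C$ is a flat projective family $\mathcal C\to S:=\operatorname{Spec}\mathbb C[[t]]$ with special fiber $C$ and smooth generic fiber. The total space may be singular. We say that $Q\in C$ is a *limit of special Weierstrass points of type* $g+j$ if, for some smoothing, such a point of the geometric generic fiber specializes to $Q$. After extracting a root of $t$, that point is given by a section.

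**2.3.** (*Universal families*) We recall some standard facts from [DM] and [K]. The stack $\overline{\mathcal M}_{g,1}$ is smooth and irreducible. A *chart* at a stable pointed curve $(C,Q)$ is a smooth irreducible affine variety $T$, étale over this stack, with a point $o$ representing $(C,Q)$. It carries a family $\pi\colon\mathcal U\to T$ with a section $\Sigma$. The singular fibers lie over a divisor $\Delta$.

Since $T$ is étale, every smoothing of $C$ with a section through $Q$ is induced by a map $S\to T$ centered at $o$. For a locally closed $W\subseteq T-\Delta$, it follows that

$$\text{some such smoothing has its generic point in }W\iff o\in\overline W.\tag{1}$$

For the implication from right to left, take an irreducible curve in $\overline W$ through $o$ that meets $W$, normalize it, and complete at a point over $o$.

Suppose now that $C$ is obtained from smooth curves $X$ and $Y$ of positive genera by gluing $A$ to $B$, and that $Q\in X-A$. After shrinking $T$, both $\mathcal U$ and $\Delta$ are smooth. The fiber over each $s\in\Delta$ is glued in the same way from curves $(X_s,A_s,Q_s)$ and $(Y_s,B_s)$, and the resulting map
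$$\Delta\longrightarrow\mathcal M_{g_X,2}\times\mathcal M_{g_Y,1}\tag{2}$$
is étale. Moreover $\pi^*\Delta=\mathcal X+\mathcal Y$, where $\mathcal X$ and $\mathcal Y$ are the smooth divisors swept out by the $X_s$ and the $Y_s$. They cross transversally along the nodes.

**2.4.** (*Degeneracy loci*) We need two more standard facts.

(a) Let $\mathcal L$ be a line bundle on a flat projective family of curves over an affine variety $T$. There is a map $E\to F$ of vector bundles on $T$ whose kernel and cokernel compute $H^0$ and $H^1$ of $\mathcal L$, functorially under base change; see [M], §5.

(b) Consider a map between vector bundles of ranks $a$ and $b$ on a smooth variety. Each component of the locus where it does not have maximal rank has codimension at most $|a-b|+1$; see [ACGH], Ch. II.

## 3. Ramification on tails

**Lemma 3.1.** *Let $(X,A)$ be a smooth pointed curve of genus $h\ge1$. Let $V$ be a space of rational differentials regular on $X-A$, of dimension $N\ge h$. Then the total weight of $V$ on $X-A$ is at least*
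$$h(N^2-1)-w_X(A),$$
*with equality if and only if $V=V_N(X,A)$.*

*Proof.* A nonnegative order of $V$ at $A$ is the order of a holomorphic differential. There are $h$ orders of holomorphic differentials at $A$, with sum $\binom h2+w_X(A)$. The order $-1$ is ruled out by the residue theorem. So the sum of the $N$ orders of $V$ at $A$ is at most
$$\binom h2+w_X(A)-\sum_{k=2}^{N-h+1}k.$$
Equality means that no order is below $-(N-h+1)$, that is, $V=V_N(X,A)$. By Plücker's formula, the total weight on $X-A$ is then at least
$$N(N+1)(h-1)+\binom N2-\binom h2-w_X(A)+\sum_{k=2}^{N-h+1}k\;=\;h(N^2-1)-w_X(A),$$
with the same case of equality. ∎

**Lemma 3.2.** *Let $\mathcal C\to S$ be a smoothing of a curve $C$. Let $X$ be a smooth component of genus $h\geq1$ meeting the rest of $C$ at a single point $A$. Let $V_*$ be a space of rational differentials on the generic fiber, of dimension $N\ge h$ over $\mathbb C((t))$, none of whose poles specializes into $X-A$.*

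*Then the ramification points of $V_*$ specializing into $X-A$ have total weight at least $h(N^2-1)-w_X(A)$. If equality holds, the total weight specializing to each $Q\in X-A$ is the weight of $V_N(X,A)$ at $Q$.*

*Proof.* Along $X-A$ the family is smooth and $X$ has equation $t=0$. So any basis of $V_*$ becomes regular along $X-A$ after multiplication by a power of $t$. Among the bases regular along $X-A$, choose one, $\eta_1,\dots,\eta_N$, whose Wronskian vanishes to the least order along $X$.

The restrictions $\eta_i|_X$ are linearly independent. Otherwise, after a constant change of basis, $\eta_1$ would vanish on $X$, and replacing it by $\eta_1/t$ would lower that order.

The restrictions thus span a space $V$ as in Lemma 3.1, whose Wronskian is the restriction of that of the $\eta_i$. Apply Weierstrass preparation to the latter in $\widehat{\mathcal O}_{\mathcal C,Q}\cong\mathbb C[[t,z]]$. It shows that the weight of $V$ at $Q\in X-A$ is the total weight of the points specializing to $Q$. Lemma 3.1 now gives both assertions. ∎

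**Proposition 3.3.** *Let $C$ be obtained from smooth curves $X$ and $Y$ of positive genera by gluing $A\in X$ to $B\in Y$. In any smoothing of $C$, the Weierstrass points specializing to the node have total weight at most $w_X(A)+w_Y(B)$.*

*Proof.* The generic fiber has genus $g=g_X+g_Y$ and total Weierstrass weight $g(g^2-1)$. By Lemma 3.2, at least $g_X(g^2-1)-w_X(A)$ of it goes to $X-A$, and at least $g_Y(g^2-1)-w_Y(B)$ goes to $Y-B$. ∎

**Proposition 3.4.** *Fix $N\ge h\ge1$. For a general pointed curve $(X,A)$ of genus $h$, all ramification points of $V_N(X,A)$ on $X-A$ are simple. In particular, a general curve has only simple Weierstrass points.*

*Proof.* If $h=1$, this holds for every $(X,A)$. Indeed, the ramification points on $X-A$ are the $N^2-1$ points $Q\neq A$ with $NQ\sim NA$, and their total weight is $N^2-1$ by Lemma 3.1.

Let $h\ge2$. The pointed curves for which the assertion fails form a constructible subset of $\mathcal M_{h,1}$. Suppose it is dense, so that it contains a dense open set. Consider a stable pointed curve consisting of a projective line, which carries the marked point, and $h$ smooth elliptic tails. By (1), it has a pointed smoothing for whose geometric generic fiber $(X,A)$ the assertion fails.

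By Lemma 3.1, the total weight of $V_N(X,A)$ on $X-A$ is at most $h(N^2-1)$. By Lemma 3.2, each of the $h$ tails receives at least $N^2-1$ of it away from its node. So each receives exactly that much, and nothing is left over. The equality case of Lemma 3.2 and the case $h=1$ now show that every ramification point on $X-A$ is simple, a contradiction.

For the last assertion, take $N=h$ and note that a general $A$ is not a Weierstrass point. ∎

## 4. Reducible curves

**4.1.** (*Setup*) Let $(X,A)$ and $(Y,B)$ be any smooth pointed curves of positive genera. Let $C$ be the curve of genus $g=g_X+g_Y$ obtained by gluing $A$ to $B$. Fix $j=\pm1$. For $Q\in X-A$, consider the following conditions.

(i) $Q$ is a special ramification point of type $g+j$ of $V_g:=V_g(X,A)=H^0(\omega_X((g_Y+1)A))$.

(ii) $Q$ is a ramification point of $V_{g+j}:=V_{g+j}(X,A)=H^0(\omega_X((g_Y+1+j)A))$, and $B$ is a Weierstrass point of $Y$.

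(iii) $B$ is a special Weierstrass point of $Y$ of type $g_Y+j$.

Put
$$d:=g+j,\qquad m:=\max(g_Y,\,g_Y+j),\qquad r:=j+1+e_j.$$
Thus $r=1$ for $j=-1$, and $r=2$ for $j=1$. By Riemann–Roch, a point $P$ of a smooth curve of genus $g$ is a special Weierstrass point of type $g+j$ if and only if $h^0(dP)>r$.

**Lemma 4.2.** *Let $Q\in X-A$, and let $L$ be the line bundle on $C$ with*
$$L|_X\cong\mathcal O_X(dQ-mA),\qquad L|_Y\cong\mathcal O_Y(mB).$$
*Then $h^0(C,L)>r$ if and only if one of* (i), (ii), (iii) *holds.*

*Proof.* The sections of $L$ vanishing at the node form the space $H^0(L|_X(-A))\oplus H^0(L|_Y(-B))$. There is a section not vanishing at the node exactly when both $L|_X$ and $L|_Y$ have one. Hence
$$h^0(L)=\min\big\{h^0(L|_X)+h^0(L|_Y(-B)),\ \ h^0(L|_X(-A))+h^0(L|_Y)\big\}.$$
The two numbers in braces are $c_{m-1}$ and $c_m$, where
$$\begin{aligned}c_k&:=h^0\big(X,\,dQ-(k+1)A\big)+h^0(Y,\,kB)\\&\phantom{:}=j+1+h^0\big(\omega_X((k+1)A-dQ)\big)+h^0\big(\omega_Y(-kB)\big),\end{aligned}$$
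the second line coming from Riemann–Roch. Now $\{m-1,m\}=\{g_Y,\,g_Y+j\}$, and
$$\begin{aligned}
c_{g_Y}-r&=\big[\dim V_g(-dQ)-e_j\big]+\big[h^0(\omega_Y(-g_YB))\big],\\
c_{g_Y+j}-r&=\big[\dim V_{g+j}(-dQ)\big]+\big[h^0(\omega_Y(-(g_Y+j)B))-e_j\big].
\end{aligned}$$
All four brackets are nonnegative, and the definitions in 2.1 say when each is positive. So $h^0(L)>r$ if and only if both of the following are true:

- (i) holds, or $B$ is a Weierstrass point;
- $Q$ is a ramification point of $V_{g+j}$, or (iii) holds.

If both are true and neither (i) nor (iii) holds, then (ii) holds. Conversely, each of (ii) and (iii) plainly implies both. So does (i), because it forces $V_{g+j}(-dQ)\ne0$. Indeed, for $j=1$ we have $V_g\subset V_{g+1}$. For $j=-1$, the hyperplane $V_{g-1}\subset V_g$ meets nontrivially the subspace $V_g(-dQ)$, which has dimension at least 2. ∎

**Proposition 4.3.** *In the setup of* 4.1, *a point $Q\in X-A$ is a limit of special Weierstrass points of type $g+j$ if and only if one of* (i), (ii), (iii) *holds.*

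*Proof.* Take a chart $T$ at $(C,Q)$ as in 2.3, and set
$$\mathcal L:=\mathcal O_{\mathcal U}(d\Sigma+m\mathcal X),\qquad Z:=\{s\in T\mid h^0(\mathcal U_s,\mathcal L_s)>r\}.$$
The set $Z$ is closed, and $Z-\Delta$ parameterizes the smooth fibers whose marked point is a special Weierstrass point of type $g+j$. By (1), $Q$ is a limit of such points if and only if $o\in\overline{Z-\Delta}$.

Let $s\in\Delta$. The bundle $\mathcal O(\mathcal X)$ restricts to $\mathcal O(B_s)$ on $Y_s$. Since $\mathcal X+\mathcal Y=\pi^*\Delta$, it restricts to $\mathcal O(-A_s)$ on $X_s$. So $\mathcal L_s$ is the bundle of Lemma 4.2, and $s\in Z$ if and only if the fiber over $s$ satisfies (i), (ii) or (iii).

It remains to prove that $Z=\overline{Z-\Delta}$, that is, that no component of $Z$ lies in $\Delta$. This follows from two estimates.

*Each component of $Z$ has codimension at most 2 in $T$.* Let $E\to F$ compute the cohomology of $\mathcal L$, as in 2.4(a). Then $\operatorname{rk}E-\operatorname{rk}F=d+1-g=j+1$. The effective divisor $d\Sigma+m\mathcal X$ contains no whole fiber, so the section of $\mathcal L$ defining it is nonzero in every $H^0(\mathcal L_s)$. This section therefore spans a line subbundle $\mathcal O_T\subset E$ that maps to zero in $F$. Consider the induced map
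$$\varphi\colon E/\mathcal O_T\longrightarrow F.$$
The rank of its source minus that of its target is $j$, and $\dim\ker\varphi_s=h^0(\mathcal L_s)-1$. So $\varphi_s$ fails to have maximal rank exactly when $h^0(\mathcal L_s)-1>\max(0,j)$. Since $\max(0,j)=r-1$, this means $s\in Z$. Now apply 2.4(b).

*The set $Z\cap\Delta$ has codimension at least 3 in $T$.* As the map (2) is étale, it suffices to show that each of the three conditions has codimension at least 2 in $\mathcal M_{g_X,2}\times\mathcal M_{g_Y,1}$.

- Condition (i) confines $(X,A)$ to a proper closed subset of $\mathcal M_{g_X,1}$, by Proposition 3.4. It then leaves finitely many choices for $Q$.
- Condition (ii) leaves finitely many choices for $Q$ given $(X,A)$, and finitely many for $B$ given $Y$.
- Condition (iii) confines $Y$ to a proper closed subset of $\mathcal M_{g_Y}$, by Proposition 3.4. It then leaves finitely many choices for $B$.

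In the last two items we may assume $g_Y\geq2$, since (ii) and (iii) never hold for $g_Y=1$. ∎

**Theorem 4.4** (Cumino–Esteves–Gatto). *Let $X$ and $Y$ be general smooth curves of positive genera. Let $A\in X$ and $B\in Y$, at least one of the two being general, and let $C$ be the curve of genus $g$ obtained by gluing $A$ to $B$. Let $Q\in X$ and $j=\pm1$. Then $Q$ is a limit of special Weierstrass points of type $g+j$ if and only if $Q$ is not the node and condition* (i) *or* (ii) *of* 4.1 *holds.*

*More precisely, this is true whenever $X$ and $Y$ have only simple Weierstrass points, and $A$ and $B$ are not both Weierstrass points.*

*Proof.* By Proposition 3.4 it suffices to prove the more precise statement. Its hypotheses give $w_X(A)+w_Y(B)\le1$. A special Weierstrass point has weight at least 2, so by Proposition 3.3 it cannot specialize to the node. The hypotheses also exclude (iii). So for $Q\neq A$ the statement is Proposition 4.3. ∎
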